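\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\mathcal M_*}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\boldsymbol\varepsilon}
\newcommand{\br}{\mathbf r}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bq}{\mathbf q}
\newcommand{\hz}{\widehat\zeta}
\newcommand{\hv}{\widehat v}
\newcommand{\hs}{\widehat\sigma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\spn}{\operatorname{span}}

\title{\bf Sharp Thresholds for Sure Independence Screening\\ and Its Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sure screening theorem of Fan and Lv (2008) assumes a spherical design with
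a concentration property, and that every important predictor is marginally
correlated with the response. We determine the cost of removing each
assumption. For ordinary correlation screening, four moments of the predictors
suffice even in exponential dimension. We find the admissible order of
$\log p$ as a function of the tail of the response, and the smallest admissible
model size including its constant.

Marginal correlation can be dispensed with by iterating the screening. For
sub-Gaussian designs with bounded spectrum, matching pursuit and stepwise
addition capture all $s$ important predictors in $O(s)$ steps when
$n\beta_{\min}^2\ge C(s+\log p)$. Earlier results without an incoherence-type
condition need $s\log p$ in place of $s+\log p$. Both terms are necessary. For
signals of size $n^{-\kappa}$, these procedures cover the whole dimension range
of Fan and Lv if $\kappa<1/4$, and can fail in that range if $\kappa>1/4$.
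\end{abstract}

\section{Introduction}

\subsection{Background}
We observe $n$ independent copies of $(X_1,\dots,X_p,Y)$, where $p>n$ and
\[
Y=\sum_{j=1}^p\beta_jX_j+\eps .
\]
The error $\eps$ is uncorrelated with the predictors, and $Y$ and all $X_j$
have mean $0$ and variance $1$. Let $\Sigma$ be the covariance matrix of the
predictors, $\M=\{j:\beta_j\ne0\}$, $s=|\M|\ge1$ and $\rho_j=EX_jY$. Put
\[
b=\min_{j\in\M}|\beta_j|,\qquad \rho=\min_{j\in\M}|\rho_j|,
\]
and let $L$ be an upper bound on $\lambda_{\max}(\Sigma)$. A procedure has the
sure screening property if its output contains $\M$ with probability tending
to one.

Sure Independence Screening (SIS) keeps the $d$ predictors most correlated with
the response. Theorem 1 of Fan and Lv (2008) assumes that $b$ and $\rho$ are at
least of order $n^{-\kappa}$, that $L=O(n^\tau)$ with $2\kappa+\tau<1$, and
that $\log p=O(n^\xi)$ with $\xi<1-2\kappa$. It also assumes that $\eps$ is
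Gaussian and that the whitened predictor vector is spherically symmetric with a
concentration property for singular values. The conclusion is that SIS with
$d=n^\theta$, $\theta>2\kappa+\tau$, fails with probability
$O(\exp(-Cn^{1-2\kappa}/\log n))$.

The distributional assumption and the lower bound on $\rho$ are the two main
restrictions. To avoid the second, Fan and Lv proposed an iterative version
(ISIS). They asked how far iteration relaxes the conditions, whether matching
pursuit and stepwise addition have the sure screening property, and how large a
model these procedures need.

\subsection{Removing the two restrictions}
Fan and Song (2010) removed spherical symmetry and obtained the model size
$O(Ln^{2\kappa})$, for predictors and responses with exponential-type tails.
For sub-Gaussian variables the range $\xi<1-2\kappa$ follows from Bernstein's
inequality. Heavy tails have been handled by changing the statistic, for
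example to Kendall's tau (Li \emph{et al.}, 2012). Theorem 1 below shows that
SIS itself needs only four moments of the predictors. If $Y$ is sub-Gaussian,
the range $\xi<1-2\kappa$ is retained. If $Y$ has $q>2$ moments, the range is
\[
\xi\le 1-\frac{2q}{q-2}\,\kappa .
\]
In both cases $d=(1+\eta)L/\rho^2$ suffices for any fixed $\eta>0$. Theorem 2
shows that these ranges and this size are optimal. The proof rests on
self-normalization, which Belloni \emph{et al.} (2012) and Chang, Tang and Wu
(2013) have exploited for other procedures.

For the iterated procedures, suppose that $s\le n^\nu$, $b\ge n^{-\kappa}$ and
the eigenvalues of $\Sigma$ are bounded above and below. The following
conditions are sufficient for sure screening.
\begin{center}
\begin{tabular}{ll}
\hline
Wang (2009), stepwise addition & $\xi+6\nu+12\kappa<1$\\
Zhang, Jiang and Lan (2018), several forms of ISIS & $\xi+3\nu+6\kappa<1$\\
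T.~Zhang (2011a), matching pursuit, through its $\ell_2$ error & $\xi+\nu+2\kappa<1$\\
Theorems 3 and 5 below & $\max(\xi,\nu)+2\kappa<1$\\
\hline
\end{tabular}
\end{center}
Other results need incoherence or an irrepresentable condition (T.~Zhang, 2009;
Cai and Wang, 2011; Joseph, 2013), or a uniform $\ell_1$ bound on the
regressions of one predictor on others (Ing and Lai, 2011). We use no such
condition, and Theorem 4 shows that the new boundary is the true one.
Procedures that can also delete variables reach $nb^2\ge C\log p$ under sparse
eigenvalue conditions (C.-H.~Zhang, 2010; T.~Zhang, 2011b); see Chen \emph{et
al.} (2026) for recent work on isotropic designs. The term $s$ is therefore
the price of selecting greedily and never deleting.

\subsection{Some insight on selection bias}
A union bound over all models of size $s$ costs $s\log p$. However, while an
important variable is missing, only $O(s)$ predictors can compete for the next
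step, whatever $p$ is. A greedy path thus depends on the data much less than
the union bound allows, and we show that the true cost is of order $s$.

This cost is real. Each near tie between two predictors is broken by the noise
and leaves a bias of order $n^{-1/2}$. After $s$ ties, the biases can add up
to order $\sqrt{s/n}$ in the direction of one important variable and cancel
its signal.

Section 2 defines the procedures, Section 3 states the results, and Section 4
lists what remains open. All proofs are in the Appendix.

\section{Screening procedures}

\subsection{Correlation screening}
For a variable $V$, let $\mathbf V\in\mathbb R^n$ be its vector of observations
and $\bar V$ its sample mean. Write $\ip UV_n=n^{-1}\mathbf U^T\mathbf V$ and
$\|V\|_n^2=\ip VV_n$, and let $|\cdot|$ be the Euclidean norm. SIS computes
\[
\omega_j=\frac{\ip{X_j}Y_n-\bar X_j\bar Y}{\hs_j},\qquad
\hs_j^2=\|X_j\|_n^2-\bar X_j^2,
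\]
with $\omega_j=0$ if $\hs_j=0$. It returns the set $\widehat{\mathcal M}_d$ of
the $d$ indices with the largest $|\omega_j|$.

\subsection{Iterated screening}
For a model $J$, let $P_J$ be the projection onto $\spn(\bX_j:j\in J)$, and put
\[
\br_J=(I-P_J)\bY,\qquad \hz_{k,J}=n^{-1}\bX_k^T\br_J,\qquad
\hv_{k,J}=n^{-1}|(I-P_J)\bX_k|^2 .
\]
Each procedure starts from $J=\emptyset$ and repeatedly adds indices
$k\notin J$.
\begin{itemize}
\item \emph{Matching pursuit} (orthogonal) adds the maximizer of $|\hz_{k,J}|$.
\item \emph{Stepwise addition}, or forward regression, adds the maximizer of
$|\hz_{k,J}|/\hv_{k,J}^{1/2}$.
\item An \emph{$\alpha$-greedy} path, $0<\alpha\le1$, adds any one $k$ with
$|\hz_{k,J}|\ge\alpha\max_l|\hz_{l,J}|$.
\item \emph{Block ISIS} adds in each round the $k_0$ indices with the largest
$|\hz_{k,J}|$. This is ISIS without its penalized inner step.
\end{itemize}

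\section{Asymptotic analysis}

\subsection{Assumptions}
Condition 1 is used for SIS and Condition 2 for the iterated procedures.

\medskip\noindent\textbf{Condition 1.} $EX_j^4\le K$ for all $j$. Either
$E|Y|^q\le K$ for some $q\in(2,\infty)$, or $E\exp(Y^2/K)\le2$, in which case
we set $q=\infty$.

\medskip\noindent\textbf{Condition 2.} $\lambda_{\min}(\Sigma)\ge\mu>0$, and
$E\exp(V^2/K)\le2$ for every linear combination $V$ of $X_1,\dots,X_p,Y$ with
unit variance.

\medskip\noindent
Condition 1 concerns only marginal distributions, and Condition 2 allows
$\rho=0$. Define
\[
q^*=\frac{2q}{q-2},\qquad \psi_q(\rho)=\rho^{q^*}\log(e/\rho)\quad(q<\infty),
\qquad \psi_\infty(\rho)=\rho^2 .
\]

\subsection{Sure screening property of SIS}

\begin{theorem}[SIS under moment conditions]
Assume Condition 1 and $\rho>0$, and let $\eta\in(0,1)$. There are $C,c>0$,
depending only on $(K,q,\eta)$, such that if
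\[
d\ge(1+\eta)L/\rho^2\qquad\text{and}\qquad \log p\le c\,n\psi_q(\rho),
\]
then
\[
P(\M\not\subset\widehat{\mathcal M}_d)\le Ce^{-cn\psi_q(\rho)}
+P\Big(\max_{j\in\M}\|X_j\|_n^2>1+\frac\eta8\Big)+\eta\,1\{q<\infty\}.
\]
\end{theorem}

By Chebyshev's inequality the middle term is at most $64Ks/(\eta^2n)$. Since
$\eta$ is arbitrary, SIS has the sure screening property whenever $s=o(n)$,
$\log p=o(n\psi_q(\rho))$ and $\liminf d\rho^2/L>1$.

If the response and the important predictors are sub-Gaussian, the middle term
is at most $se^{-cn}$. In the scaling of Fan and Lv, the failure probability
is then $O(\exp(-cn^{1-2\kappa}))$, without the factor $1/\log n$ in the
exponent. The endpoints $d=Cn^{2\kappa+\tau}$ and $\log p=cn^{1-2\kappa}$ are
allowed, and the other predictors still need only four moments.

\begin{theorem}[Optimality]
In (a) and (b), probabilities are averaged over a finite family of Gaussian
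models with $b=\rho$, and $\widehat{\mathcal M}$ is the output of any procedure
that returns $d$ indices.
\begin{itemize}
\item[(a)] Let $g,L$ be positive integers with $g\rho^2<1$ and $gL\le p$. There
is a family with $\lambda_{\max}(\Sigma)=L$ for which
$P(\M\subset\widehat{\mathcal M})\le(d/(gL))^g$.
\item[(b)] Let $\rho^2\le1/2$ and $d<p$. There is a family with $\Sigma=I$ and
$s=1$ for which $P(\M\subset\widehat{\mathcal M})\le(n\rho^2+\log2)/\log(p/d)$.
\item[(c)] Let $2<q<\infty$ and $\rho=n^{-\kappa}$ with $0<\kappa<1/q^*$. There
are $K,C$ such that, whenever $\log p\ge Cn\psi_q(\rho)$, some models with
$\Sigma=I$ and $s=1$ satisfy Condition 1 and have
$P(\M\subset\widehat{\mathcal M}_n)\to0$.
\end{itemize}
\end{theorem}

By (a), no procedure works with $d\le(1-\eta)L/\rho^2$ as $\rho\to0$. By (b),
none works with $\log(p/d)\gg1+n\rho^2$. By (c), $\psi_q$ gives the exact order
of $\log p$ for SIS with a heavy-tailed response.

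\subsection{Sure screening without marginal correlation}

\begin{theorem}[Accuracy of greedy screening]
Assume Condition 2.
\begin{itemize}
\item[(i)] There are $C,c>0$, depending only on $(K,\mu,\alpha,L)$, such that if
\[
nb^2\ge C(s+\log p),
\]
then with probability at least $1-Ce^{-cnb^2}$ every $\alpha$-greedy path
contains $\M$ within $Cs$ steps.
\item[(ii)] There are $C,c>0$, depending only on $(K,\mu,\alpha)$, such that
the same conclusion holds within $Cs\log(es)$ steps if
$nb^2\ge C\{s\log^2(esL)+\log p\}$.
\end{itemize}
Both parts also hold for stepwise addition, and for matching pursuit with
columns rescaled to equal length.
\end{theorem}

Part (ii) allows $L=n^\tau$ for any $\tau$, so the restriction $2\kappa+\tau<1$
disappears. The model size is also nearly $s$ instead of $n^{2\kappa+\tau}$.

Because $\mu sb^2\le\operatorname{var}(Y)=1$, a signal $b\ge n^{-\kappa}$
forces $s=O(n^{2\kappa})$. Hence for $\kappa<1/4$, Theorem 3 covers the whole
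range $\xi<1-2\kappa$ with no further condition on $s$. The natural next
statement is that the same holds for all $\kappa<1/2$. It is false.

\begin{theorem}[The term $s$ is necessary]
Let $1/4<\kappa<1/2$ and $\max(0,3-10\kappa)<\xi<1-2\kappa$. There are Gaussian
models, with the eigenvalues of $\Sigma$ bounded away from $0$ and $\infty$, in
which
\[
\log p\sim n^\xi,\qquad b\asymp\rho\asymp n^{-\kappa},\qquad s\asymp nb^2,
\]
and with probability tending to one, neither matching pursuit nor stepwise
addition contains $\M$ after $n/2$ steps.
\end{theorem}

The interval for $\xi$ is nonempty for every $\kappa\in(1/4,1/2)$. Theorems 4
and 2(b) show that neither term in Theorem 3(i) can be replaced by one of
smaller order. The models of Theorem 4 satisfy all the conditions of Fan and
Lv, so SIS succeeds in them while its iteration fails.

For Gaussian designs, the upper bound extends to blocks at the cost of a
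logarithm.

\begin{theorem}[Accuracy of block ISIS]
Let $(X_1,\dots,X_p,Y)$ be Gaussian with $\lambda_{\min}(\Sigma)\ge\mu$ and
$\operatorname{var}(\eps)\ge\mu$. There are $C_0,C,c>0$, depending only on
$(\mu,L)$, with the following property. Put
$N=\lceil C_0(1+s/k_0)\log(2+1/b)\rceil$ and $d=k_0N$. If
$nb^2\ge C(d+\log p)$ and $n\ge Cd\log p$, then with probability at least
$1-Ce^{-cnb^2}$ block ISIS contains $\M$ after $N$ rounds.
\end{theorem}

For $k_0\le s$, both conditions follow from
$nb^2\ge C'(s+\log p)\log(2+1/b)$ with $C'$ large.

\section{Concluding remarks}
The thresholds for sure screening are $n\psi_q(\rho)\asymp\log p$ for SIS and
$nb^2\asymp s+\log p$ for greedy iteration under a bounded spectrum. Some
questions remain. We have not removed both restrictions at once, since
Theorem 3 needs sub-Gaussian tails. ISIS with a penalized inner step is not
covered. We do not know whether the logarithms in Theorems 3(ii) and 5 are
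needed, or whether Theorem 4 holds for all $\xi>0$ when $1/4<\kappa<3/10$.

\appendix
\section{Appendix}
The constants $C,c>0$ may change from line to line. Let $\HH$ be the span of
$X_1,\dots,X_p,Y$, with $\ip UV=EUV$ and norm $\|\cdot\|$. The operator
$V\mapsto\sum_k\ip{X_k}VX_k$ has the same nonzero eigenvalues as $\Sigma$, so
\begin{equation}\label{bessel}
\sum_k\ip{X_k}V^2\le L\|V\|^2 .
\end{equation}
Let $\Pi_J$ be the projection onto $\spn(X_j:j\in J)$ and let
$f=\sum_j\beta_jX_j$. Put
\begin{gather*}
U_{k,J}=X_k-\Pi_JX_k,\qquad R_J=Y-\Pi_JY,\qquad v_{k,J}=\|U_{k,J}\|^2,\qquad
E_J=\|f-\Pi_Jf\|^2,\\
\zeta_{k,J}=\ip{U_{k,J}}{R_J}=\ip{X_k}{f-\Pi_Jf},\qquad
\Lambda_J=\max_k|\zeta_{k,J}| .
\end{gather*}
Under Condition 2, $\mu\le v_{k,J}\le1$ for $k\notin J$. Lemmas 1--3 are
stated and proved in Sections A.6--A.8.

\subsection{Proof of Theorem 1}
Let $\delta=c_0\rho$, where $c_0$ is a small constant.

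\medskip\noindent\textbf{Step 1. A splitting inequality.} Fix $M\ge1$ and
$\theta\in(0,1)$. Let
\[
S_j=X_jY1\{|X_jY|\le M\},\qquad N_j=\#\{i:|X_{ij}Y_i|>M\},\qquad
T^2=\max_{|I|\le n\theta}\frac1n\sum_{i\in I}Y_i^2 .
\]
If $N_j\le n\theta$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{split}
|\ip{X_j}Y_n-\rho_j|\le|\bar S_j-ES_j|+|ES_j-\rho_j|+\|X_j\|_nT .
\end{equation}
Let $1/r=1/4+1/q$ if $q<\infty$, and $r=3$ if $q=\infty$. H\"older's inequality
gives $E|X_jY|^r\le C$, so $|ES_j-\rho_j|\le CM^{1-r}$. The Bernstein and
Chernoff inequalities give
\begin{equation}\label{tails}
P(|\bar S_j-ES_j|>\delta)\le
2e^{-cn\min(\delta^2M^{-(2-r)_+},\,\delta/M)},\qquad
P(N_j>n\theta)\le\Big(\frac{C}{M^r\theta}\Big)^{n\theta}.
\end{equation}

\noindent\textbf{Step 2. Choice of $M$ and $\theta$.} If $q=\infty$, take
$M=1/\delta$ and $\theta=\delta^2/(6K\log(1/\delta))$. For small $\delta$, both
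bounds in \eqref{tails} are at most $2e^{-cn\delta^2}$. With
$m=\lfloor n\theta\rfloor$,
\[
P(T>\delta)\le\binom nm2^me^{-n\delta^2/K}
\le e^{n\theta\log(2e/\theta)-n\delta^2/K}\le e^{-n\delta^2/(2K)} .
\]
Also $P(|\bar Y|>\delta)\le2e^{-cn\delta^2}$.

If $q<\infty$, take $M=\delta^{-a}$ and $\theta=c_1\delta^{q^*}$, with $a$
slightly larger than $q^*/r$. Since $1/q^*=1/2-1/q$, at $a=q^*/r$ we have
$a(r-1)=q^*-a>1$ and $2+a(2-r)=q^*/2$. So we may assume that
\[
ar>q^*,\qquad a(r-1)>1,\qquad 1+a<q^*,\qquad 2+a(2-r)_+<q^* .
\]
H\"older's inequality gives
$T\le\theta^{1/q^*}(n^{-1}\sum_i|Y_i|^q)^{1/q}$. By Markov's inequality, a
small $c_1=c_1(K,q,\eta)$ ensures $P(T>\delta)\le\eta/2$. For small $\delta$,
both bounds in \eqref{tails} are then at most
$2\exp(-cn\delta^{q^*}\log(1/\delta))$. Finally,
$P(|\bar Y|>\delta)\le1/(n\delta^2)$. Because $\psi_q(\rho)\le C\rho^2$, this is
at most $\eta/2$ if the constant in the hypothesis on $\log p$ is small.

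In both cases $|ES_j-\rho_j|\le C\delta$, with $C$ independent of $c_0$.

\medskip\noindent\textbf{Step 3. The denominators.} The variable $X_j^2$ is
nonnegative with second moment at most $K$. The lower tail inequality for such
variables gives $\|X_j\|_n^2\ge1-\eta/16$ with probability at least
$1-e^{-cn}$. Apply \eqref{split} with $Y$ replaced by $1$ and $\rho_j$ by $0$,
with $\theta=(\eta/20)^2$ and $M$ a large constant. By Hoeffding's inequality,
$|\bar X_j|\le(\eta/20)(1+\|X_j\|_n)$ with probability at least $1-Ce^{-cn}$.
These two bounds imply
\begin{equation}\label{denom}
\hs_j^2\ge1-\eta/8,\qquad 1+\|X_j\|_n\le3\hs_j .
\end{equation}

\noindent\textbf{Step 4. Counting.} Take a union bound over $j\le p$. Outside
an event of the probability stated in the theorem, \eqref{split} and
\eqref{denom} give
\[
|\omega_j-\rho_j/\hs_j|\le C\delta\quad\text{for all }j,\qquad
\hs_j^2\le1+\eta/8\quad\text{for }j\in\M .
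\]
If $|\omega_k|\ge\min_{j\in\M}|\omega_j|$ and $c_0$ is small, then
\[
|\rho_k|\ge\sqrt{1-\eta/8}\,\Big(\frac{\rho}{\sqrt{1+\eta/8}}-2C\delta\Big)
\ge\frac\rho{\sqrt{1+\eta}} .
\]
As in Fan and Song (2010), \eqref{bessel} with $V=Y$ shows that there are at
most $(1+\eta)L/\rho^2\le d$ such indices. Hence
$\M\subset\widehat{\mathcal M}_d$. \qed

\subsection{Proof of Theorem 2}
(a) Take $L$ identical copies of each of $g$ independent standard normals
$F_1,\dots,F_g$, and let the other predictors be independent. Let
$Y=\rho\sum_iF_i+\eps$, and give the coefficient $\rho$ to one uniformly chosen
copy in each group. This choice is independent of the data. A list with $d_i$
members in group $i$ succeeds with probability
$\prod_i(d_i/L)\le(d/(gL))^g$.

(b) Let $Y=\rho X_j+\eps$ with $j$ uniform. Each model has Kullback--Leibler
divergence $-\frac n2\log(1-\rho^2)\le n\rho^2$ from the model in which $Y$ is
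independent of the predictors. The claim is Fano's inequality for lists.

(c) Let $\theta=(12\rho)^{q^*}$, so that $\theta\to0$ and $n\theta\to\infty$.
Take independent symmetric variables $Z,X_1,\dots,X_p$ of unit variance, where
$X_1$ is a random sign and
\[
P(|Z|=\theta^{-1/q})=\theta,\qquad P(|X_j|=n)=n^{-4}\quad(j\ge2).
\]
Outside these events, each absolute value equals a constant not exceeding $1$.
Then $Y=\rho X_1+\sqrt{1-\rho^2}\,Z$ satisfies Condition 1, and
$\omega_1=\rho+O_P(n^{-1/2})$.

With probability tending to one, $I=\{i:|Z_i|>1\}$ has size
$m\in[n\theta/2,2n\theta]$, and $|\bar Y|\le1$. Call $j\ge2$ matched if
$X_{ij}=n\operatorname{sign}(Y_i)$ for $i\in I$ and $|X_{ij}|\le1$ for
$i\notin I$. For a matched $j$ and large $n$,
\[
\omega_j\ge\frac{m\theta^{-1/q}/2-2-(m+1)}{\sqrt{mn+1}}
\ge\frac{\theta^{1/2-1/q}}6=2\rho .
\]
Given $\bY$ and $\bZ$, indices are matched independently, each with probability
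at least $(2n^4)^{-m}/2$. Since $m\log n=O(n\psi_q(\rho))$, a large $C$ ensures
that more than $n$ indices are matched with probability tending to one. \qed

\subsection{Proof of Theorem 3}
\textbf{Step 1. A small family of models.} Let $a=\alpha/2$, and take $t_*$ and
the notion of an admissible index from Lemma 3. Let $\F$ consist of the models
reachable from $\emptyset$ by adding admissible indices one at a time, stopping
once $\M$ is included. This family is deterministic. By Lemma 3 its members
have size at most $t_*$, and
\[
\log|\F|\le t_*\log\frac{2Ls}{a^2\mu}.
\]
Counting possible outputs in this way is in the spirit of the description
length bounds of Dwork \emph{et al.} (2015).

\medskip\noindent\textbf{Step 2. Uniform approximation.} Let $u=cnb^2$ and
$H=t_*+\log|\F|+\log p+u$. We claim that with probability at least
$1-Ce^{-u}$, for all $J\in\F$ and $k\notin J$,
\begin{equation}\label{good}
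|\hz_{k,J}-\zeta_{k,J}|\le\alpha\mu b/4,\qquad \mu/2\le\hv_{k,J}\le3/2 .
\end{equation}
Recall that $b\le(\mu s)^{-1/2}$.

In case (ii), $t_*\le Cs\log(es)$ and
$H\le C\{s\log^2(esL)+\log p\}+u$. So $H/(nb^2)$ is as small as we wish, and
Lemma 1 gives \eqref{good}.

In case (i), $t_*\le Cs$, and $\eta=(t_*+\log p+u)/(nb^2)$ is as small as we
wish. Moreover
\[
H/n\le C\eta b^2\log(es)\le C\eta b .
\]
Lemmas 1 and 2 give the bounds on $\hv_{k,J}$ and
$|\hz_{k,J}-\zeta_{k,J}|\le C(\sqrt\eta+\eta)b$. This proves \eqref{good}.

\medskip\noindent\textbf{Step 3. The path stays in $\F$.} Assume \eqref{good},
and let $J\in\F$ with $\M\not\subset J$. By Lemma 3(i), $\Lambda_J\ge\mu b$. An
$\alpha$-greedy index $k$ therefore satisfies
\[
|\zeta_{k,J}|\ge\alpha(\Lambda_J-\alpha\Lambda_J/4)-\alpha\Lambda_J/4
\ge a\Lambda_J .
\]
So $k$ is admissible. By induction and Lemma 3(ii), the path contains $\M$
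within $t_*$ steps.

By the bounds on $\hv_{k,J}$ and on $\|X_k\|_n^2=\hv_{k,\emptyset}$, the other
two procedures make $\sqrt{\mu/3}$-greedy choices at every $J\in\F$. The same
induction applies to them. \qed

\subsection{Proof of Theorem 4}
Let $m=\lfloor n^{1-2\kappa}\rfloor$ and $p=\lceil\exp(n^\xi)\rceil$. Thus
$m=o(\sqrt n)$ and $\log p=o(m)$. Take independent standard normals
$A_i,B_i,W_i,Z_i$ $(1\le i\le m)$, $W_0$ and $\eps$. For a small constant
$h>0$, let $w^2=16/25-13h^2/4$. Block $i$ consists of the four predictors
\[
T_i^\pm=\pm\sqrt{1-h^2}\,A_i+hB_i,\qquad
D_i^\pm=\tfrac35A_i+\tfrac32hB_i+wW_i\pm hZ_i .
\]
A further predictor is $X_0=(W_0+m^{-1/2}\sum_{i\ge1}W_i)/\sqrt2$. We call
these $4m+1$ predictors \emph{structured}. The remaining \emph{null} predictors
are independent standard normals. The map from the underlying normals to the
predictors and its inverse are bounded uniformly in $m$, so the spectrum of
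$\Sigma$ is bounded above and below. Put
\begin{gather*}
w_1^2=w^2+h^2,\qquad v=1-\frac{w^2}{2w_1^2},\qquad
\beta_0=\frac{wh}{vw_1^2\sqrt\pi}\sqrt{\frac mn},\qquad
\gamma=\Gamma\sqrt{\frac mn},\\
Y=\gamma\sum_iB_i+\beta_0X_0+\eps,
\end{gather*}
where $\Gamma$ is a large constant. Since $B_i=(T_i^++T_i^-)/(2h)$, the
important predictors are $X_0$ and the $T_i^\pm$. Thus $s=2m+1$ and
$b=\rho=\beta_0$. Also $\operatorname{var}(Y)\to1$, and we omit the harmless
rescaling.

We work on the event of Lemma 1, with $\F$ the family of all sets of structured
predictors and $u=m$, so that $H=O(m)$. The \emph{score} of a predictor is the
quantity maximized by the procedure under study.

\medskip\noindent\textbf{Step 1. The blocks are completed one by one.} Consider
a single block with response $B$. Let $D$ be either of $D^\pm$ and let $D'$ be
the other. The table gives the limits, as $h\to0$, of the population scores
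divided by $h$. The values for stepwise addition are in parentheses when they
differ.
\begin{center}
\begin{tabular}{l|ccc}
current model & unselected $D^\pm$ & $T^-$ & $T^+$\\ \hline
$\emptyset$ & $3/2$ & $1$ & $1$\\
$\{D\}$ & $0$ & $19/10\ (19/8)$ & $1/10\ (1/8)$\\
$\{D,T^-\}$ & $0$ & & $2\ (\infty)$
\end{tabular}
\end{center}
The first row is exact. In the second, the residual is $B-\frac32hD$ and
$\ip D{T^\pm}\to\pm3/5$. In the third, use $T^+=2hB-T^-$. In both, the
projections of $B$ and $Z$ onto the current model have norm $O(h)$. Since
$D'=D\pm2hZ$, it has residual covariance $O(h^3)$ and residual standard
deviation asymptotic to $2h$. After $\{D,T^-,T^+\}$ the residual is zero.

Fix $h$ so that, in the last two rows, the leading score exceeds $1.8h$ and the
others are below $h$.

Return to the full model. Suppose $J$ consists of completed blocks
$\{D,T^-,T^+\}$ and at most one block of the form $\{D\}$ or $\{D,T^-\}$. The
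blocks are independent, so the response $\gamma\sum_iB_i$ gives each block
$\gamma$ times the scores above. It gives $X_0$ a score $O(\gamma/\sqrt m)$,
which comes from the unfinished block, and null predictors the score $0$. The
term $\beta_0X_0$ and the sampling error change every score by at most
$C\sqrt{m/n}$ for large $n$, with $C$ independent of $\Gamma$.

For large $\Gamma$, all these perturbations are below $\gamma h/10$. The
procedure therefore finishes an open block before starting another, and it
starts each block with one of $D_i^\pm$. After $3m$ steps the model is
\[
J^*=\{D_i^{\sigma_i},T_i^-,T_i^+:1\le i\le m\}
\]
for some signs $\sigma_i$.

\medskip\noindent\textbf{Step 2. The noise chooses the signs.} Let $\br=\br_J$
be the residual just before block $i$ is opened. Both $\hz_{D_i^\pm,J}$ are
positive and $O(\gamma)$, and $\hv_{D_i^\pm,J}=1+O(\sqrt{m/n})$. Comparing the
two scores gives, for either procedure,
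\[
\sigma_i\bZ_i^T\br\ge-C\gamma\sqrt{mn}.
\]
Also $\br-\beps=(I-P_J)\mathbf f-P_J\beps$. By \eqref{iso}, its length is at
most $C\gamma\sqrt{mn}$.

Up to this time, the path coincides with the run restricted to the structured
predictors other than $D_i^\pm$. That run and $\beps$ are independent of
$\bZ_i$. Take a Gaussian union bound over these $m$ runs and their first $3m$
residuals. With probability tending to one,
\[
|\bZ_i^T(\br-\beps)|\le2\sqrt{\log n}\,|\br-\beps|\qquad\text{for every }i .
\]
The variables $z_i=\bZ_i^T\beps/|\beps|$ are independent standard normals. The
preceding bounds give $\sigma_iz_i\ge-\delta$, where
$\delta=Cm\sqrt{(\log n)/n}$. Hence $\sigma_iz_i=|z_i|$ unless $|z_i|\le\delta$.
Since $E|z_i|1\{|z_i|\le\delta\}\le\delta^2$,
\begin{equation}\label{signs}
\sum_i\sigma_iz_i=m\sqrt{2/\pi}+O_P(\sqrt m+m\delta^2).
\end{equation}

\noindent\textbf{Step 3. The signal of $X_0$ is cancelled.} The predictors in
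$J^*$ span the same space as the variables $A_i$, $B_i$ and
$wW_i+h\sigma_iZ_i$. Therefore
\[
U:=U_{0,J^*}=X_0-\frac{w}{w_1^2\sqrt{2m}}\sum_i(wW_i+h\sigma_iZ_i),\qquad
\|U\|^2=v,\qquad R_{J^*}=\beta_0U+\eps .
\]
The sample inner products of $\eps$ with $X_0$ and with $m^{-1/2}\sum_iW_i$ are
$O_P(n^{-1/2})$, and $m/n\le n^{-1/2}$. So Lemma 1 gives
\[
\hz_{0,J^*}=\beta_0v-\frac{wh}{w_1^2\sqrt{2m}}\,\frac{|\beps|}n\sum_i\sigma_iz_i
+O_P(n^{-1/2}).
\]
By \eqref{signs}, $|\beps|=\sqrt n+O_P(1)$ and the choice of $\beta_0$, the
leading terms cancel. Thus $\sqrt n\,\hz_{0,J^*}=O_P(1+\sqrt m\,\delta^2)$.

Now let $k$ be an unselected $D_i^{-\sigma_i}$. Then $U'=U_{k,J^*}$ is one of
$2m$ fixed linear combinations of a pair $(W_i,Z_i)$. Hence
$\ip{U'}\eps_n=O_P(\sqrt{(\log n)/n})$ uniformly in $k$. Also
$|\ip{U'}U|=|\ip{U'}{X_0}|\le m^{-1/2}$. Lemma 1 gives
$\sqrt n\,\hz_{k,J^*}=O_P(\sqrt{\log n})$ uniformly in $k$.

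We have $m\delta^4=O(n^{3-10\kappa}\log^2n)=o(\log p)$ and
$|\br_{J^*}|^2/n\to1$ in probability. With
$\mathbf e_0=\br_{J^*}/|\br_{J^*}|$, it follows that
\begin{equation}\label{masked}
\max_{k\text{ structured}}|\bX_k^T\mathbf e_0|=o_P(\sqrt{\log p}).
\end{equation}

\noindent\textbf{Step 4. Only null predictors are added afterwards.} By Step 1,
we may define $J^*$ as the result of $3m$ steps restricted to the structured
predictors. It is then independent of the null columns. Condition on the
structured columns and $\beps$. Continue from $J^*$ using only null predictors,
until $n/2$ steps have been made in all. Call the resulting models $J_t$ and
their unit residuals $\mathbf e_t$.

Let $\mathcal E$ be the orthogonal complement of $\bY$ and the columns in
$J^*$. The law of this auxiliary run is invariant under orthogonal maps of
$\mathcal E$. Thus $\mathbf e_t$ is a multiple of $\mathbf e_0$ plus a
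spherically distributed vector in $\mathcal E$. By concentration on the sphere,
with probability tending to one, for all $t$ and all structured $k$,
\[
|\bX_k^T\mathbf e_t|\le|\bX_k^T\mathbf e_0|+C\sqrt{\log n}.
\]
Similarly, the orthogonal complement of $\bY$ and the columns in $J_t$ is a
uniformly distributed subspace of $\mathcal E$, of dimension at least $n/2-1$.
For structured $k\notin J^*$, the projection of $\bX_k$ onto $\mathcal E$ has
squared length $n\hv_{k,J^*}-(\bX_k^T\mathbf e_0)^2\ge cn$. Hence
$\hv_{k,J_t}\ge c$ for all such $k$ and $t$, with probability tending to one.
By \eqref{masked}, all structured scores are
$o_P(\sqrt{\log p})\,|\br_{J_t}|/n$, uniformly.

On the other hand, for a fixed unit vector $\mathbf e$ and large $n$,
\[
P\Big(\max_{l\text{ null}}|\bX_l^T\mathbf e|\le\sqrt{\log p}\Big)
\le(1-p^{-2/3})^{p/2}\le\exp(-p^{1/3}/2).
\]
The unit sphere has a $1/(2\sqrt n)$-net with at most $(5\sqrt n)^n$ points,
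and $\max_l|\bX_l|\le2\sqrt n$ with probability tending to one. So with
probability tending to one, the maximum is at least $\sqrt{\log p}-1$ for all
unit vectors simultaneously. The best null score is then at least
$(\sqrt{\log p}-1)|\br_{J_t}|/(2n)$, which exceeds every structured score. The
auxiliary run is therefore the actual run, and $X_0$ is not selected. \qed

\subsection{Proof of Theorem 5}
\textbf{Step 1. Gaussian conditioning.} We use the conditioning technique of
Bolthausen (2014); Joseph (2013) uses a related one for matching pursuit.
Identify $\HH$ with $\mathbb R^{p+1}$ isometrically. Then $\mathbf V=\bG V$ for
an $n\times(p+1)$ matrix $\bG$ of independent standard normals.

List the selected indices as $k_1,\dots,k_d$. Let $J_t=\{k_1,\dots,k_t\}$ and
$\br_t=\br_{J_t}$, and let $Q_t$ be the projection of $\HH$ onto
$\mathcal S_t=\spn(Y,X_{k_1},\dots,X_{k_t})$. Let $\bq_0,\bq_1,\dots$ be the
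Gram--Schmidt orthonormalization of $\bY,\bX_{k_1},\dots$. Reveal in turn
\[
\bY,\quad\bq_0^T\bG,\quad\bX_{k_1},\quad\bq_1^T\bG,\quad\bX_{k_2},\ \dots
\]
Since $\br_t\in\spn(\bq_0,\dots,\bq_t)$, each item is a linear measurement of
$\bG$ chosen on the basis of the earlier ones. So the component of $\bG$
orthogonal to the measurements made so far remains standard Gaussian. In
particular, for fixed $V$ and given everything before $\bq_t^T\bG$,
\[
g_t(V):=\bq_t^T\bG(V-Q_tV)
\]
is centered normal with variance at most $\|V\|^2$.

The vector $\br_t/|\br_t|^2$ has inner product $1$ with $\bY$ and $0$ with
$\bX_{k_1},\dots,\bX_{k_t}$. Its increment in $t$ is therefore a multiple of
$\bq_t$. Thus $\br_t/|\br_t|^2=\sum_{i\le t}\theta_i\bq_i$, where $\theta_i$ is
known before $\bq_i^T\bG$ is revealed and
$\sum_{i\le t}\theta_i^2=|\br_t|^{-2}$. It follows that
\begin{equation}\label{ident}
\mathbf V^T\br_t/|\br_t|^2=\ip V{W_t}+G_t(V),\qquad
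G_t(V)=\sum_{i\le t}\theta_ig_i(V),
\end{equation}
for some $W_t\in\mathcal S_t$. Indeed, the functional
$V\mapsto\sum_{i\le t}\theta_i\bq_i^T\bG Q_iV$ vanishes on
$\mathcal S_t^\perp$.

\medskip\noindent\textbf{Step 2. The scores.} Let $u=cnb^2$, and apply Lemma 1
to all models of size at most $d$. Since $\operatorname{var}(\eps)\ge\mu$, we
get $|\br_t|^2\ge\mu n/2$ for all $t\le d$, with probability at least
$1-2e^{-u}$. Omit from $G_t$ the terms with $|\br_i|^2<\mu n/2$; on this event
nothing changes. For fixed $V$, the result is a martingale with conditionally
Gaussian increments and total conditional variance at most
$2\|V\|^2/(\mu n)$. Hence
\[
P\big(|G_t(V)|>C\|V\|\sqrt{x/n}\big)\le2e^{-x}\qquad(x>0).
\]
Apply Lemma 2(c) and a union bound over $t\le d$. With probability at least
$1-Ce^{-u}$, all $|G_t(U_{k,J_t})|$ and $|G_t(R_{J_t})|$ are at most $\mu b/8$.

Write $J=J_t$, and $W_t=a_tR_J$ plus an element of $\spn(X_j:j\in J)$. Taking
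$V=R_J$ in \eqref{ident} gives $1=a_t\|R_J\|^2+G_t(R_J)$, so $a_t\ge1/2$.
Taking $V=U_{k,J}$ shows that the $\hz_{k,J}$ are a common positive multiple of
numbers $\tilde\zeta_k$ with $|\tilde\zeta_k-\zeta_{k,J}|\le\mu b/4$.

\medskip\noindent\textbf{Step 3. Progress.} Suppose that $F=\M\setminus J$ is
nonempty at the start of a round. Let $B$ consist of the $k'=\min(k_0,|F|)$ top
indices of that round, and let $\zeta_B=(\zeta_{k,J})_{k\in B}$. Lemma 3(i)
gives $|\zeta_F|\ge\mu b\sqrt{|F|}$. Hence
\[
|\zeta_B|\ge\sqrt{k'/|F|}\,|\tilde\zeta_F|-\sqrt{k'}\,\mu b/4
\ge\tfrac12\sqrt{k'/|F|}\,|\zeta_F| .
\]
The round lowers $E_J$ by at least
$|\zeta_B|^2/L\ge\mu\min(1,k_0/s)E_J/(4L)$. Now $E_\emptyset\le1$, and
$E_J\ge\mu b^2$ as long as $\M\not\subset J$. So $N$ rounds suffice. \qed

\subsection{Sample residual covariances}
Put $\Delta(U,V)=\ip UV_n-\ip UV$. We use the standard bound for sub-Gaussian
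sample covariances (Vershynin, 2018, Theorem 4.6.1). Under Condition 2, for a
fixed subspace of $\HH$ of dimension $m$, with probability at least
$1-2e^{-x}$,
\begin{equation}\label{cov}
|\Delta(U,V)|\le C\Big(\sqrt{\frac{m+x}n}+\frac{m+x}n\Big)\|U\|\,\|V\|
\end{equation}
for all $U,V$ in the subspace. Here $C$ depends only on $K$.

\begin{lemma}
Assume Condition 2. Let $\F$ be a fixed family of models of size at most $d$,
let $u>0$, and suppose that $H=d+\log|\F|+\log p+u\le cn$. With probability at
least $1-2e^{-u}$, for all $J\in\F$ and all $k$,
\begin{equation}\label{iso}
|\Delta(U,V)|\le C\sqrt{H/n}\,\|U\|\,\|V\|\qquad
\text{for }U,V\in\spn(Y,X_k,X_j:j\in J).
\end{equation}
On this event, for $k\notin J$,
\[
|\hz_{k,J}-\ip{U_{k,J}}{R_J}_n|\le\frac{CH}n,\qquad
|\hz_{k,J}-\zeta_{k,J}|+\Big|\frac{\hv_{k,J}}{v_{k,J}}-1\Big|
\le C\sqrt{\frac Hn}.
\]
\end{lemma}

\begin{proof}
Inequality \eqref{iso} follows from \eqref{cov} and a union bound. With
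$U=U_{k,J}$ and $R=R_J$,
\[
\hz_{k,J}=\ip UR_n-n^{-1}(P_J\mathbf U)^T(P_J\mathbf R).
\]
In $\HH$, the variable $U$ is orthogonal to every $V\in\spn(X_j:j\in J)$. So
\eqref{iso} gives
\[
n^{-1/2}|P_J\mathbf U|=\sup_V\frac{\Delta(U,V)}{\|V\|_n}\le C\sqrt{H/n},
\]
and likewise for $R$. This proves both bounds on $\hz_{k,J}$. The bound on
$\hv_{k,J}=\min_V\|X_k-V\|_n^2$ is immediate from \eqref{iso}.
\end{proof}

\subsection{The entropy of sparse residuals}
Uniform bounds over models of size $d$ usually contain the factor
$\sqrt{d\log p}$; compare Bachoc, Blanchard and Neuvial (2018). A bound on the
whole spectrum of $\Sigma$ replaces it by $\sqrt{d+\log p}$.

\begin{lemma}
Assume Condition 2, and let $d\ge1$, $u>0$ and $H_0=d+\log p+u\le n$. The
constants below depend only on $(K,\mu,L)$, and $J$ ranges over all models of
size at most $d$.
\begin{itemize}
\item[(a)] Fix $V\in\HH$ with $\|V\|\le1$, and $\ell\ge1$. There are
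$V^\ell_J\in\HH$, taking at most $\exp(Cd\ell^2)$ values as $J$ varies, with
$\|V_J^\ell\|\le1$ and $\|V_J^\ell-(V-\Pi_JV)\|\le2^{-\ell}$.
\item[(b)] With probability at least $1-Ce^{-u}$,
$\max_{k,J}|\Delta(U_{k,J},R_J)|\le C\sqrt{H_0/n}$.
\item[(c)] Let $G$ be a random linear functional on $\HH$ such that
$P(|G(V)|>A\|V\|\sqrt{x/n})\le2e^{-x}$ for all $V$ and $x>0$. With probability
at least $1-Ce^{-u}$, all $|G(U_{k,J})|$ and $|G(R_J)|$ are at most
$CA\sqrt{H_0/n}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For an index set $B$, let $T_BW=W-L^{-1}\sum_{k\in B}\ip{X_k}WX_k$. By
\eqref{bessel}, $T_B$ is a contraction. The map $T_J$ fixes $V-\Pi_JV$. It maps
$\spn(X_j:j\in J)$ into itself, with norm at most $1-\mu/L$ there. Let
$\eta=2^{-\ell-1}\mu/L$, and define
\[
V_0=V,\qquad B_i=\{k:|\ip{X_k}{V_i}|>\eta/\sqrt d\},\qquad
V_{i+1}=T_{J\cap B_i}V_i .
\]
Then $\|V_i\|\le1$, and \eqref{bessel} gives $|B_i|\le Ld/\eta^2$. Given $V_i$,
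there are at most $(eL/\eta^2)^d$ possibilities for $J\cap B_i$, and hence for
$V_{i+1}$.

The omitted coefficients have Euclidean norm at most $\eta$, and $L\ge1$, so
$\|V_{i+1}-T_JV_i\|\le\eta$. The error $V_i-(V-\Pi_JV)$ lies in
$\spn(X_j:j\in J)$. By induction, its norm is at most
$(1-\mu/L)^i+\eta L/\mu$. Take $V_J^\ell=V_i$ with
$i=\lceil(\ell+1)L/\mu\rceil$.

(b) Let $U^\ell$ and $R^\ell$ be the approximations from (a) for $V=X_k$ and
$V=Y$, with $U^0=R^0=0$. Then
\[
\Delta(U_{k,J},R_J)=\sum_{\ell\ge1}\big\{\Delta(U^\ell-U^{\ell-1},R^\ell)
+\Delta(U^{\ell-1},R^\ell-R^{\ell-1})\big\}.
\]
As $k$ and $J$ vary, the pairs at level $\ell$ range over a fixed list of size
at most $2p\exp(Cd\ell^2)$. The product of the norms in each pair is at most
$3\cdot2^{-\ell}$. Apply \eqref{cov} to each pair with $m\le2$ and
$x=C\ell^2H_0$. The total failure probability is at most $Ce^{-u}$, and the
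series is bounded by $C\sum_\ell2^{-\ell}\ell^2\sqrt{H_0/n}$.

(c) Apply the same union bound to
$G(U_{k,J})=\sum_\ell G(U^\ell-U^{\ell-1})$ and to the corresponding series for
$R_J$.
\end{proof}

\subsection{Greedy selection in the population}
For $0<a\le1$, call $k$ \emph{admissible} at $J$ if
$|\zeta_{k,J}|\ge a\Lambda_J$. Part (ii) below is the argument of T.~Zhang
(2011a), adapted to approximate maximizers and to the absence of noise.

\begin{lemma}
Let $\lambda_{\min}(\Sigma)\ge\mu$ and $\phi=\min(s,L)$.
\begin{itemize}
\item[(i)] If $F=\M\setminus J$ is nonempty, then
$\sum_{j\in F}\zeta_{j,J}^2\ge\mu E_J\ge\mu^2b^2|F|$. Consequently
$\Lambda_J\ge\mu b$, and at most $Ls/(a^2\mu)$ indices are admissible at $J$.
\item[(ii)] Any path that starts from $\emptyset$ and adds one admissible index
at each step contains $\M$ within $t_*=4N_0s$ steps, where
$N_0=\lceil a^{-2}\mu^{-1}\log(8\phi/\mu)\rceil$.
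\end{itemize}
\end{lemma}

\begin{proof}
Let $F$ be any index set and let $g$ satisfy $f-g\in\spn(X_j:j\in J\cup F)$.
Put $W=f-\Pi_Jf$ and $V=W-g$, and let $\zeta_F=(\zeta_{j,J})_{j\in F}$. The
coefficient vector of $V$ is supported on $J\cup F$ and has length at most
$\|V\|/\sqrt\mu$. So $\ip WV\le|\zeta_F|\,\|V\|/\sqrt\mu$, and
\begin{equation}\label{gain}
E_J-\|g\|^2=2\ip WV-\|V\|^2\le|\zeta_F|^2/\mu\le|F|\Lambda_J^2/\mu .
\end{equation}

(i) Take $g=0$ and use $E_J\ge\mu\sum_{j\notin J}\beta_j^2$. The count follows
from $\Lambda_J^2\ge\mu E_J/s$ and $\sum_k\zeta_{k,J}^2\le LE_J$.

(ii) We show by induction on $m$ that $4N_0m$ further steps suffice when $m$
important indices are missing. Label these indices so that
$|\beta_1|\ge\dots\ge|\beta_m|$, and put
\[
t_\ell=\sum_{2^\ell\le j\le m}\beta_j^2,\qquad Q=4\phi/\mu .
\]
Let $\ell_*\ge1$ be the least $\ell$ with $t_\ell<t_{\ell-1}/Q$, and let
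$t=t_{\ell_*-1}>0$. Then $t_\ell\le Q^{\ell_*-1-\ell}t$ for $\ell<\ell_*$.

Run stages $\ell=1,\dots,\ell_*$, where stage $\ell$ has $N_02^\ell$ steps, and
stop if $\M$ is included. An admissible step lowers $E_J$ by
$\zeta_{k,J}^2/v_{k,J}\ge a^2\Lambda_J^2$. In stage $\ell$, apply \eqref{gain}
with $F=\{j\le m:j<2^\ell\}$ and $g=\sum_{2^\ell\le j\le m}\beta_jX_j$, so that
$\|g\|^2\le\phi t_\ell$. Each step then multiplies $(E_J-\phi t_\ell)_+$ by at
most $1-a^2\mu2^{-\ell}$.

Let $e_\ell$ be the value of $E_J$ after stage $\ell$. We have
$e_0\le\phi t_0$ and $e_\ell\le\phi t_\ell+e_{\ell-1}/(2Q)$. Therefore
\[
e_{\ell_*}\le\phi t\Big\{\frac1Q+\sum_{i\ge1}\frac{Q^{i-1}}{(2Q)^i}\Big\}
=\frac{\mu t}2 .
\]
If fewer than $2^{\ell_*-1}$ of the missing indices had entered, we would have
$e_{\ell_*}\ge\mu t$. So at least $2^{\ell_*-1}$ have entered, in fewer than
$4N_02^{\ell_*-1}$ steps. Since $2^{\ell_*-1}\le m$, this completes the
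induction.
\end{proof}

\end{document}
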